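\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Littlewood's one-circle problem\\ for regular radius functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bounded continuous function on the unit disk which agrees, at every
point $x$, with its average over one circle of radius $r(x)$ about $x$
need not be harmonic. It is known to be harmonic if $r$ is Lipschitz
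with a constant less than one. We determine the regularity of $r$ which
is needed on the H\"older scale. Lipschitz continuity with any constant
forces harmonicity. On the other hand, there is a smooth counterexample
in which $r$ is real analytic in the disk and H\"older continuous of
every order less than one on its closure.

We also settle the problem for continuous $r$ on every proper subdomain
of the plane: a counterexample exists if and only if the complement of
the domain is not polar.
\end{abstract}

\section{Introduction and results}

Harmonic functions are reproduced by their averages over circles.
Littlewood \cite{Lit} asked whether a bounded continuous function on the
unit disk must be harmonic if it is reproduced by just one circle about
each point, and Hansen and Nadirashvili \cite{HN94} showed that it need
not be. This paper treats the same question for circles which depend
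regularly on their centers.

We identify $\R^2$ with $\mathbb C$. Let $B(x,t)$ be the open disk of
center $x$ and radius $t$, let $S(x,t)$ be its boundary, and let
$\sigma_{x,t}$ be normalized arc length on $S(x,t)$. Let $U\ne\R^2$ be a
domain and $\rho:=\dist(\cdot,U^c)$. A \emph{radius function} on $U$ is
a continuous function $r$ such that $0<r\le\rho$ and each circle
$S(x,r(x))$ has at most one point outside $U$. (On the unit disk the
last condition only excludes $r(0)=1$.) A bounded Borel function $f$ on
$U$ is \emph{$r$-median} if
\[
   \sigma_{x,r(x)}(f)=f(x)\qquad (x\in U).
\]

\begin{theorem}\label{main}
Let $U$ be the unit disk.
\begin{enumerate}
\item[\rm 1.] If $r$ is a Lipschitz continuous radius function, then
every bounded $r$-median function is harmonic.
\item[\rm 2.] For every $\theta\in(0,1)$, there are a real analytic
radius function $r\le\theta\rho$, which is H\"older continuous on
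$\overline U$ of every order $\alpha<1$, and an $r$-median function
$f\in C^\infty(U)$, $0\le f\le1$, which is not harmonic.
\end{enumerate}
\end{theorem}

\begin{remarks}
1. Thus, for $0<\alpha\le1$, the assumption
$r\in C^{0,\alpha}(\overline U)$ yields a positive answer to
Littlewood's question if and only if $\alpha=1$.

2. The radius function in the second part will satisfy
\begin{equation}\label{grad}
   |\nabla r|\le C\exp\bigl((\ln(1/\rho))^{19/20}\bigr).
\end{equation}
Hence $\nabla r\in L^p(U)$ for all $p<\infty$, and the H\"older
continuity follows from Morrey's inequality. We do not decide what
happens for moduli of continuity still closer to the Lipschitz one, such
as $t\ln(1/t)$.
\end{remarks}

The closest positive result is due to Heath \cite[Theorem 2]{Hea}, who
assumes a Lipschitz constant $L<1$. In that case $r\le L\rho$, and the
values of $r$ on $S(x,r(x))$ are comparable to $r(x)$. For $L\ge1$ the
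circles may touch the boundary, and $r$ may be arbitrarily small on them.
On the negative side, the theorem of \cite{HN94}, whose proof was
simplified in \cite{H08}, asserts no regularity of~$r$. As far as we
know, it has been open whether continuity or smoothness of $r$ is
sufficient.

In the plane, our method removes the restriction $L<1$ on every domain,
provided the circles keep away from the boundary.

\begin{proposition}\label{general}
Let $U\ne\R^2$ be a domain and let $r$ be a Lipschitz continuous radius
function with $r\le\theta\rho$ for some $\theta<1$. Then every bounded
$r$-median function is harmonic.
\end{proposition}

On the whole plane, under growth conditions on $r$, theorems of
Liouville type were obtained by Fenton \cite{Fen} and by Hansen and
Nikolov \cite{HNi} for continuous~$r$, and by Hansen \cite{H01} for
bounded continuous functions without continuity of $r$. For all other
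plane domains we have the following alternative.

\begin{theorem}\label{domains}
Let $U\ne\R^2$ be a domain.
\begin{enumerate}
\item[\rm 1.] If $U^c$ is polar, then, for every radius function $r$,
all bounded continuous $r$-median functions are constant.
\item[\rm 2.] If $U^c$ is not polar, then, for every $\theta\in(0,1)$,
there are a real analytic radius function $r\le\theta\rho$ and an
$r$-median function $f\in C^\infty(U)$, $0\le f\le 1$, which is not
harmonic.
\end{enumerate}
\end{theorem}

For averages over disks the situation is different. There, on a bounded
domain, a bounded continuous function with the one-radius property is
harmonic without any regularity of the radius \cite{HN93}; for domains
with polar complement see \cite{H98}. The history of such theorems is
told in the surveys \cite{NV,Kuz}.

Several ideas below are borrowed. Random walks were applied to converse
mean value theorems in \cite{Hea}, among other papers. The use of the
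intermediate value theorem to make a continuous family of circles pass
through a given point comes from \cite{Fen} and \cite{HNi}. Proving a
Liouville theorem by first showing that a minimum is attained is the
scheme of \cite{H01,HNi}. Our passage to the limit is the method of
half-relaxed limits \cite{BP}. Finally, the idea of deriving a
counterexample from a Markov chain living on thin annuli goes back to
\cite{HN94,H08}. Our construction does not use the results of these two
papers.

\section{Proof of Theorem \ref{main}, part 1, and of
Proposition~\ref{general}}

We extend radius functions by zero to $\R^2$. This preserves continuity
and Lipschitz continuity. We write $B_x:=B(x,r(x))$ and
$S_x:=S(x,r(x))$.

We begin with a minimum principle in which $r$ is allowed to vanish. It
uses the following property of the plane: if a closed set separates two
points, then so does one of its components
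\cite[Chapter V, Theorem 14.3]{New}.

\begin{lemma}\label{min}
Let $\Omega$ be a domain and let $r\ge0$ be continuous on $\R^2$. Assume
that either $\Omega=\R^2$ and $r(x)\le|x|/2$ for large $|x|$, or
$\Omega\ne\R^2$, $r\le\dist(\cdot,\Omega^c)$, and each $S_x$,
$x\in\Omega$, has at most one point outside $\Omega$. Let
$Z\ne\emptyset$ be a relatively closed subset of $\Omega$ such that
\begin{itemize}
\item[\rm (i)] $S_x\cap\Omega\subset Z$ for every $x\in Z$,
\item[\rm (ii)] $r>0$ on $Z\cap\partial D$ for every open disk $D$ with
$\overline D\subset\Omega$ and $D\cap Z=\emptyset$.
\end{itemize}
Then $Z=\Omega$.
\end{lemma}

\begin{proof}
Suppose that $Z\ne\Omega$, and let $O$ be any component of
$\Omega\setminus Z$. Then $\partial O\cap\Omega$ is a non-empty subset
of $Z$. We claim that
\begin{equation}\label{inside}
   O\subset B_x\qquad\text{for every }x\in\partial O\cap\Omega.
\end{equation}
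If $x$ lies on the boundary of a disk $D\subset O$ with
$\overline D\subset\Omega$, then $r(x)>0$, by (ii). The connected set
$O$ meets $B_x$ and, by (i), misses $S_x$. So $O\subset B_x$. Such
points are dense in $\partial O\cap\Omega$. Since $r$ is continuous and
$O$ is open, (\ref{inside}) follows. In particular, $O$ is bounded and
$r\ge\frac12\diam O$ on $\partial O\cap\Omega$.

Next, $\overline O\subset\Omega$. Indeed, suppose that
$p\in\overline O\setminus\Omega$ and fix $x\in\partial O\cap\Omega$.
Then $p\in S_x$, and $p$ is the only point of $\overline{B_x}$ outside
$\Omega$. Since $r(p)=0$, a small disk $D$ about $p$ misses
$\partial O\cap\Omega$. The connected set
$(D\cap\overline{B_x})\setminus\{p\}$ then meets $O$ and misses
$\partial O$. So it is contained in $O\subset B_x$, which is absurd.

Now choose $z\in\Omega\setminus Z$ with $r(z)>0$, for instance near
$\partial O$, and define
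\[
   \psi(y):=r(y)-|y-z|\qquad(y\in\R^2).
\]
If $\psi(y)=0$, then $r(y)>0$ and $z\in S_y$, hence
$y\in\Omega\setminus Z$. Let $H$ be a component of $\{\psi<0\}$ which is
unbounded, if $\Omega=\R^2$, and contains a point of $\Omega^c$
otherwise. No disk $B_x$ contains $H$. Since $\psi(z)>0$, the set
$\partial H\subset\{\psi=0\}$ separates $z$ from~$H$, and so does some
component $\Gamma$ of $\partial H$.

Let $O$ now be the component of $\Omega\setminus Z$ containing $\Gamma$.
The connected set $H$ meets $O$ and is not contained in $O$. So there is
a point $x\in H\cap\partial O$, and $x\in\Omega$. By (\ref{inside}),
$\Gamma\subset B_x$, whereas $z\notin B_x$ because $\psi(x)<0$. Thus the
connected set $\R^2\setminus B_x$ misses $\Gamma$ and contains both $z$
and a point of $H$, a contradiction.
\end{proof}

For $M>1$ and $x\in U$, let $B_x^M:=\{z\in B_x\colon\rho(x)<M\rho(z)\}$.

\begin{lemma}\label{apart}
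Let $r$ be a Lipschitz continuous radius function on $U$, where $U$ is
the unit disk or $r\le\theta\rho$ with $\theta<1$. Let
$u\colon U\to[0,1]$ be $r$-median and $M>1$. Then there is $\ve_M>0$
such that $B_x^M\cap B_y^M=\emptyset$ whenever $u(x)<\ve_M$ and
$u(y)>1-\ve_M$.
\end{lemma}

\begin{proof}
Otherwise there are points $x_n,y_n$ and
$z_n\in B_{x_n}^M\cap B_{y_n}^M$ with $u(x_n)\to0$ and $u(y_n)\to1$. We
shall pass to subsequences without further mention.

1. For suitable $\lambda_n>0$, we rescale by
\[
  u_n(w):=u(z_n+\lambda_nw),\qquad r_n(w):=r(z_n+\lambda_nw)/\lambda_n .
\]
The functions $r_n$ have a common Lipschitz constant. Let $t_n$ be the
largest $t\in(0,\rho(z_n)]$ such that $r\ge t/2$ at some point of
$\overline{B(z_n,t)}$.

Assume first that $t_n/\rho(z_n)\to0$ and that $|x_n-z_n|$ and
$|y_n-z_n|$ are at most $\rho(z_n)$. Since $r(x_n)>|x_n-z_n|$, we have
$|x_n-z_n|\le t_n$, and likewise for $y_n$. We take $\lambda_n:=t_n$ and
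$\Omega:=\R^2$. Then $r_n\to r_\infty$ locally uniformly, where
$r_\infty(w)\le\frac12\max\{1,|w|\}$ and $r_\infty\not\equiv0$.

In the remaining case $t_n/\rho(z_n)$ is bounded away from zero, or one
of $r(x_n)$, $r(y_n)$ exceeds $\rho(z_n)$. We take
$\lambda_n:=\rho(z_n)$. The rescaled distance functions converge locally
uniformly to the distance $\rho_\infty$ from a closed set,
$\rho_\infty(0)=1$, and $r_n\to r_\infty\le\rho_\infty$. Let $\Omega$ be
the component of $\{\rho_\infty>0\}$ containing $0$, and redefine
$r_\infty:=0$ on $\Omega^c$. The rescaled points $x_n$ converge to a
point $w$ with $|w|\le\rho_\infty(w)$, so that $w\in\Omega$. The same
holds for $y_n$, and our case assumption gives $r_\infty\not\equiv0$. If
$r\le\theta\rho$, then $r_\infty\le\theta\rho_\infty$. If $U$ is the
unit disk, then $\Omega$ is a half-plane or $(\Omega,r_\infty)$ is
similar to $(U,r)$.

So in all cases $(\Omega,r_\infty)$ is as in Lemma \ref{min},
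$r_\infty\not\equiv0$, and the rescaled points $x_n$, $y_n$ converge in
$\Omega$. For the rest of the proof, $B_w$ and $S_w$ refer to $r_\infty$.

2. We may assume that $\lim_n\inf_Du_n$ exists for every disk $D$ with
rational center and radius and $\overline D\subset\Omega$. Let $Z$ be
the set of all $w\in\Omega$ such that this limit is zero whenever
$w\in D$. Then $Z$ is relatively closed and non-empty. If $w\in Z$,
there are $w_n\to w$ with $u_n(w_n)\to0$. If $w\in\Omega\setminus Z$,
the functions $u_n$, $n$ large, have a common positive lower bound near
$w$. Since $u_n\ge0$ is $r_n$-median, property (i) follows.

To prove (ii), suppose that $D=B(p,t)$ is as in (ii),
$w\in Z\cap\partial D$, and $r_\infty(w)=0$. Replacing $D$ by a smaller
disk, we may assume that $\overline D\cap Z=\{w\}$. Let
$h:=|\cdot-p|^{-2}$ and let $E\subset\Omega\setminus\{p\}$ be a closed
disk about $w$. Choose $w_n\to w$ and $k_n\to\infty$ with
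$k_nu_n(w_n)\to0$, and then $v_n\in E$ such that
\[
   (h-k_nu_n)(v_n)\ \ge\ \sup_E\,(h-k_nu_n)-\tfrac1n\min_E r_n^2 .
\]
Comparison with $w_n$ shows that $u_n(v_n)\to0$ and
$\liminf h(v_n)\ge h(w)$. Hence $v_n\to w$ and $r_n(v_n)\to0$. As
$\Delta h>0$ on $E$, the average of $h-k_nu_n$ over
$S(v_n,r_n(v_n))\subset E$ exceeds its value at $v_n$ by at least
$c\,r_n(v_n)^2$, where $c>0$ does not depend on $n$. For large $n$ this
contradicts the choice of $v_n$.

By Lemma \ref{min}, $Z=\Omega$. The same argument applies to $1-u_n$.

3. There is a point $w$ such that $r_\infty(w)>0$ and $S_w$ meets
$\{r_\infty>0\}$. This is clear if $r_\infty$ has no zero in $\R^2$.
Otherwise take a component $O$ of $\{r_\infty>0\}$ and $w\in O$ so close
to $\partial O$ that $O\not\subset\overline{B_w}$. Hence $S_w$ contains
two different points $p,p'$ at which $r_\infty>0$. After exchanging them
if necessary, we find a closed disk
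$E\subset B_p\setminus\overline{B_{p'}}$.

Let $w_n\to w$ with $u_n(w_n)\to0$, and define
\[
  \Phi_n(\vp,\vp'):=y+r_n(y)e^{i\vp'},\qquad
  \text{where } y:=w_n+r_n(w_n)e^{i\vp}.
\]
For large $n$ and all $v\in E$, the function $y\mapsto r_n(y)-|y-v|$
changes sign on $S(w_n,r_n(w_n))$. So $E\subset\Phi_n([0,2\pi]^2)$. The
maps $\Phi_n$ have a common Lipschitz constant, and the area formula
gives
\[
  \int_Eu_n\le C\int_{[0,2\pi]^2}u_n\circ\Phi_n=4\pi^2C\,u_n(w_n)\to0 .
\]
In the same way $\int_E(1-u_n)\to0$, which is impossible.
\end{proof}

By a \emph{circle walk} we mean a process $X_{n+1}=X_n+R_ne^{i\vp_n}$ in
$U$, where $0\le R_n\le\rho(X_n)$ and $\vp_n$ is uniformly distributed
and independent of $R_n$ and of the past. If $R_n=r(X_n)$, we speak of
the \emph{$r$-chain}. On the unit disk we put
\[
   \ell:=\ln(1/\rho).
\]

\begin{lemma}\label{count}
Let $\gamma\in(0,1)$. For every circle walk in the unit disk and every
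$k\in\R$, the expected number of $n$ with $|\ell(X_n)-k|\le1$ and
$R_n\ge\gamma\rho(X_n)$ is bounded by a constant depending only on
$\gamma$.
\end{lemma}

\begin{proof}
The function $v:=\min\{3,(e^k\rho)^{1/2}\}$ is concave, so $v(X_n)$ is a
supermartingale with values in $[0,3]$. If $|\ell(x)-k|\le1$, then
$v=(e^k\rho)^{1/2}$ on $B(x,\rho(x)/2)$. Since
$\Delta\rho^{1/2}\le-\frac14\rho^{-3/2}$, each of the steps in question
lowers $v$ in the mean by at least $c\gamma^2$.
\end{proof}

Let $(W_t)$ be Brownian motion and $\tau$ its exit time from $U$. Given
any radius function $r$, we realize the $r$-chain as $X_n:=W_{T_n}$,
where $T_0:=0$ and $T_{n+1}$ is the first exit time from $B_{X_n}$ after
$T_n$. Almost surely $T_n<\tau$ and $T_n\uparrow\tau$, since $r$ is
locally bounded away from zero.

Now let $r$ be as in Lemma \ref{apart} and let $f$ be $r$-median,
$0\le f\le1$. The martingale $f(X_n)$ converges, and
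$f(x)=\int_0^1\PP_x(\lim f(X_n)>a)\,da$. So it suffices to show that,
for each $a$, the function
\[
   u(x):=\PP_x(F),\qquad F:=\{\lim f(X_n)>a\},
\]
is harmonic. It is $r$-median, and $u(X_n)\to1_F$ almost surely. Let
$E_M$ be the union of the open sets $B_y^M$ with $u(y)>1-\ve_M$. By
Lemma \ref{apart}, almost surely for all large~$n$,
\begin{equation}\label{decide}
  B^M_{X_n}\subset E_M\ \text{ on }F,\qquad
  B^M_{X_n}\cap E_M=\emptyset\ \text{ on }F^c .
\end{equation}

If $r\le\theta\rho$, we take $M:=1/(1-\theta)$, so that $B_x^M=B_x$ for
all $x$. By (\ref{decide}), $u(x)$ is the probability that $W_t\in E_M$
for all $t$ sufficiently close to $\tau$. By the strong Markov property,
$u$ is harmonic. This proves Proposition \ref{general}.

Finally, let $U$ be the unit disk and $M\ge2$. For small $s>0$, let
$\tau_s$ be the exit time from $B(0,1-s)$, and define $n(s)$ by
$T_{n(s)}\le\tau_s<T_{n(s)+1}$. We claim that
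\begin{equation}\label{under}
   \PP_x\bigl(\rho(X_{n(s)})\ge Ms\bigr)\le CM^{-1/2},
\end{equation}
where $C$ depends only on $r$. Indeed, suppose that $\rho(y)\ge Ms$ and
that $B_y$ meets $\{\rho=s\}$. Then $r(y)\ge\rho(y)/2$. Moreover
$|y|\ge c>0$, since $r(0)<1$ and $s$ is small. If $v\in S_y$ and $\vp$
is the angle between $v-y$ and $y$, then
$1-|v|^2\ge4|y|r(y)\sin^2(\vp/2)$. Hence
\[
   \sigma_{y,r(y)}(\{\rho\le2s\})\le C\,(s/\rho(y))^{1/2}.
\]
Since $\rho$ is concave, Brownian motion starting in
$B_y\cap\{\rho=s\}$ leaves $B_y$ through $\{\rho\le2s\}$ with
probability at least $1/2$. So a step from $y$ meets $\{\rho=s\}$ with
probability at most $2C(s/\rho(y))^{1/2}$. Summing over all steps by
means of Lemma \ref{count}, we get (\ref{under}).

The function $h_{M,s}(x):=\PP_x(W_{\tau_s}\in E_M)$ is harmonic on
$B(0,1-s)$. As $s\to0$, we have $n(s)\to\infty$, and (\ref{decide}),
(\ref{under}) give $\limsup|u-h_{M,s}|\le CM^{-1/2}$ at every point of
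$U$. By a normal family argument, there is a harmonic function $h_M$ on
$U$ with $|u-h_M|\le CM^{-1/2}$. Letting $M\to\infty$, we see that $u$
is harmonic. This proves the first part of Theorem \ref{main}.

\section{Walks on thin rings}\label{rings}

This section prepares both counterexamples. Throughout, $U^c$ is not
polar and
\[
   Q_x:=B(x,\rho(x)/2)\qquad(x\in U).
\]
We first show that it is enough to keep two chains apart.

\begin{lemma}\label{convert}
Let $r\in C^\infty(U)$, $0<r\le\rho/2$. Suppose that there are disjoint
Borel sets $E^+,E^-$ and points $x_+\in U$, $x_-\in Q_{x_+}$ such that
the $r$-chain satisfies
\[
  \PP_{x_\pm}(X_n\in E^\pm\text{ for all large }n)\ge9/10 .
\]
Then there are a real analytic function $\tilde r$ with
$|\tilde r-r|\le r/2$ and $|\nabla\tilde r-\nabla r|\le1$, and an
$\tilde r$-median function $\tilde f\in C^\infty(U)$,
$0\le\tilde f\le1$, which is not harmonic.
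\end{lemma}

\begin{proof}
1. We show that, for any smooth $r$ with $0<r<\rho$, every bounded
$r$-median function $f$ is smooth. Let
$\Phi_x(\vp,\vp'):=y+r(y)e^{i\vp'}$, where $y:=x+r(x)e^{i\vp}$. For a
smooth function $a$ on $U\times\mathbb T^2$, put
\[
   L_ag(x):=\int_{\mathbb T^2}a(x,\omega)\,g(\Phi_x(\omega))\,d\omega .
\]
The Jacobian of $\Phi_x$ is
$J=r(x)r(y)\bigl(\sin(\vp'-\vp)+\langle\nabla r(y),ie^{i\vp}\rangle\bigr)$.
So $\{|J|\le2\ve\}$ has measure $O(\ve^{1/2})$, locally uniformly in
$x$. Let $g$ be smooth, $|g|\le1$, and split the integral by a smooth
cutoff in $J/\ve$. The part carried by $\{|J|\le2\ve\}$ is
$O(\ve^{1/2})$. On $\{|J|\ge\ve\}$ we have
\[
 \partial_{x_k}(g\circ\Phi_x)=
 \bigl\langle(D_\omega\Phi_x)^{-1}\partial_{x_k}\Phi_x,\,
 \nabla_\omega(g\circ\Phi_x)\bigr\rangle ,
\]
and integration by parts shows that the other part has gradient
$O(\ve^{-2})$. Taking $\ve=|x-x'|^{2/5}$, we obtain locally
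$|L_ag(x)-L_ag(x')|\le C|x-x'|^{1/5}$. This is an estimate in total
variation, so it holds for Borel functions $|g|\le1$ as well.

Differentiating under the integral, we see that $L_1$ maps
$C^k_{\rm loc}$ continuously into $C^{k+1/5}_{\rm loc}$,
$k=0,1,2,\dots$. By interpolation it maps $C^s_{\rm loc}$ into
$C^{s+1/6}_{\rm loc}$ for all $s\ge0$. Since $L_1f=4\pi^2f$, the
function $f$ is smooth.

2. The function $f(x):=\PP_x(X_n\in E^+\text{ for all large }n)$ is
$r$-median, hence continuous, and $f(x_+)\ge9/10$, $f(x_-)\le1/10$. Let
$G$ be the Green function of $U$ and $v:=(1-e^{-G(\cdot,x_+)})/10$. Then
$v$ is continuous, superharmonic, and not harmonic on any disk. So the
pairs $(x,t)$ with $|t-r(x)|<r(x)/2$ and
\[
   |\sigma_{x,t}(f)-f(x)|<v(x)-\sigma_{x,t}(v)
\]
form an open neighborhood of the graph of $r$. By Whitney's theorem
\cite[Lemma 6]{Whi}, real analytic functions are dense in $C^1(U)$ for
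the fine $C^1$ topology. So this neighborhood contains the graph of a
real analytic $\tilde r$ with $|\nabla\tilde r-\nabla r|\le1$.

Let $Pg(x):=\sigma_{x,\tilde r(x)}(g)$. Then
$\sum_n|P^{n+1}f-P^nf|\le\sum_n(P^nv-P^{n+1}v)\le1/10$. Hence
$\tilde f:=\lim P^nf$ exists, is $\tilde r$-median, and is smooth by the
first step. Moreover, $\tilde f(x_+)\ge4/5$ and $\tilde f(x_-)\le1/5$.
If $\tilde f$ were harmonic, Harnack's inequality would give
$\tilde f(x_-)\ge\tilde f(x_+)/3$.
\end{proof}

We fix $\eta\in(0,1)$, then $N\ge100/\theta$, and then a sufficiently
large number $K$. The constants $C,c>0$ may depend on $U$, $\eta$, $N$,
but not on $K$ or on the \emph{level} $j=0,1,2,\dots$. Suppose that we
are given open sets $V_j\subset U$ and functions $q_j$, and put
\[
   s_0:=\rho\,q_0^{-20},\qquad s_{j+1}:=s_j^2\,\rho^{-1}q_{j+1}^{-20}.
\]
We assume that, on each disk $Q_x$ with $x\in V_j$,
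\begin{equation}\label{H}
\begin{gathered}
   K/2\le q_0\le\dots\le q_{j+1},\qquad \ln(\rho/s_{j+1})\le q_j,\\
   \text{each of } q_j,\ q_{j+1},\ s_j,\ s_{j+1}
   \text{ varies at most by a factor }C.
\end{gathered}
\end{equation}
In particular, $s_j\le\rho q_j^{-20}$ and $s_{j+1}\le s_jq_{j+1}^{-20}$
there.

Let $\Lambda_j$ be a maximal subset of $V_j$ such that
$|z-z'|\ge\min\{s_j(z),s_j(z')\}$ for different $z,z'\in\Lambda_j$. Then
$\dist(\cdot,\Lambda_j)\le s_j$ on $V_j$, and a point $x$ lies in at
most $C(\rho(x)/s_j(x))^2$ of the disks $Q_z$, $z\in\Lambda_j$. The
\emph{gate} and the \emph{collar} of $z\in\Lambda_j$ are the sets
\[
 \{|\cdot-z|\le s_{j+1}(z)\}\quad\text{and}\quad
 \{s_{j+1}(z)<|\cdot-z|<(1+q_j(z)^{-20})s_{j+1}(z)\}.
\]
For each level, these sets are pairwise disjoint.

We use two \emph{colors} $\ka=\pm$. For the triples $\iota=(\ka,j,z)$,
$z\in\Lambda_j$, we choose independent random radii $R_\iota$ such that
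$NR_\iota/\rho(z)$ is uniformly distributed on $[\pi,\pi+\eta]$. Let
\[
  w_\iota:=q_{j+1}(z)^6s_{j+1}(z),\qquad
  A_\iota(t):=\{x\colon \bigl||x-z|-R_\iota\bigr|\le tw_\iota\}.
\]
We call $A_\iota(2)$ a \emph{ring} of color $\ka$ and level $j$. We have
$A_\iota(3)\subset Q_z$, and $w_\iota/\rho=q_{j+1}^{-14}(s_j/\rho)^2$ at
$z$. Hence, for every $x\in U$ and every $j$,
\begin{equation}\label{thin}
   \sum_{\ka,z}\PP\bigl(x\in A_{\ka,j,z}(3)\bigr)\le Cq_{j+1}(x)^{-14},
\end{equation}
and the sum vanishes unless $x\in Q_z$ for some $z\in V_j$.

Let $\delta_j:=\min\{\dist(\cdot,\Lambda_j),\rho/N\}$. By smoothing
$3\delta_j/8$, we obtain a function
$d_j\in C^\infty(U\setminus\Lambda_j)$ with
$\delta_j/4\le d_j\le\delta_j/2$ and $|\nabla d_j|\le1$. It does not
depend on the radii $R_\iota$.

A \emph{stage} of color $\ka$ and level $j$ starting at $y$ is the
following piece of a circle walk. The walk takes \emph{short steps},
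with radius given by $d_j$, until it is in the gate of some
$z\in\Lambda_j$. Then it takes one \emph{long step}, with radius
$R_{\ka,j,z}$. The \emph{positions} of the stage are the points visited
before the long step. The stage is \emph{regular} if it has at most
$q_j(y)^5$ short steps and none of them ends in a collar of level $j$.
We abandon a stage as soon as it cannot be regular.

\begin{lemma}\label{stage}
Let $Q_y\subset V_j$ and $q:=q_j(y)$. A stage of level $j$ starting at
$y$ is regular with probability at least $1-Cq^{-3}$, and its positions
are within distance $Cq^5s_j(y)$ of~$y$.
\end{lemma}

\begin{proof}
Let $b:=2\sup_{Q_y}s_j$. On $Q_y$ we have
$\delta_j=\dist(\cdot,\Lambda_j)\le b/2$. Since $q^5b$ is much smaller
than $\rho(y)$, the second assertion follows.

Let $v:=\ln(b/\delta_j)$. A short step reduces $\delta_j$ at most by the
factor $2$. So $\delta_j\ge cs_{j+1}(y)$ at all positions, and
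$\ln2\le v\le q$ there, by (\ref{H}). Consider a short step from $x$ to
$x'$, and let $z\in\Lambda_j$ be nearest to $x$. Then
\begin{equation}\label{short}
   |x'-z|=|x-z|\,|1+te^{i\vp}|,
\end{equation}
where $t\in[1/4,1/2]$ is determined by $x$ and $\vp$ is uniform. Hence
$v(x')\ge v(x)-\ln|1+te^{i\vp}|\ge0$. The logarithm has mean zero and
variance at least $c$, so that $\EE\,v(x')^2\ge v(x)^2+c$. Thus the
expected number of short steps is at most $Cq^2$, and the probability
that $\lfloor q^5\rfloor$ of them are taken is at most $Cq^{-3}$.

If $x'$ is in the collar of $z'\in\Lambda_j$, then
$|x-z'|\le4s_{j+1}(z')$, hence $z'=z$. Since $|x-z|>s_{j+1}(z)$,
(\ref{short}) confines $\cos\vp$ to an interval of length $Cq^{-20}$.
This has probability at most $Cq^{-10}$, and there are at most $q^5$
steps.
\end{proof}

We note three further facts about a walk composed of stages.
\begin{itemize}
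\item[(A)] Given the history of the walk up to some time, the radii
which it has not yet used are independent and have their original laws.
\item[(B)] If a long step from $x$ uses a new radius, then the
conditional law of its endpoint is carried by $B(x,5\rho(x)/N)$ and has
density at most $C\rho(x)^{-2}$. So the endpoint is within distance
$t\rho(x)$ of a given point or circle with probability at most $Ct$. It
is in a collar of level $j$ with probability at most $Cq_j(x)^{-40}$.
\item[(C)] Suppose that a long step with radius $R_\iota$,
$\iota=(\ka,j,z)$, ends at $y$, where $Q_y\subset V_{j+1}$. Then all
positions of a stage of level $j+1$ starting at $y$ lie in $A_\iota(1)$.
Indeed, $s_{j+1}(z)+Cq_{j+1}(y)^5s_{j+1}(y)\le w_\iota$.
\end{itemize}

Once the radii are fixed, we build a smooth radius function as follows.
Let $g_{\ka,j}\in C^\infty(U)$ be equal to $R_{\ka,j,z}$ on the gate of
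each $z\in\Lambda_j$ and equal to $d_j$ outside the gates and collars of
level $j$. In the collars we interpolate by a radial cutoff. Then
$0<g_{\ka,j}\le5\rho/N$. Let $\chi_\iota$ be a smooth cutoff which is
$1$ on $A_\iota(1)$, vanishes outside $A_\iota(2)$, and satisfies
$|\nabla\chi_\iota|\le C/w_\iota$.

Suppose that we are given a smooth function $r_0$ with
$0<r_0\le5\rho/N$, a locally finite family of rings, and smooth
functions $0\le\psi_\iota\le\chi_\iota$ for these rings. Starting from
$r=r_0$, we run through the family in some order and replace
\begin{equation}\label{glue}
   r\quad\text{by}\quad(1-\psi_\iota)\,r+\psi_\iota\,g_{\ka,j+1}
   \qquad(\iota=(\ka,j,z)).
\end{equation}
The resulting function $r$ is smooth and $0<r\le5\rho/N$. It equals
$r_0$ where all $\psi_\iota$ vanish. It equals $g_{\ka,j+1}$ where
$\psi_{\ka,j,z}=1$ and all the other $\psi_\iota$ vanish.

\section{Proof of Theorem \ref{main}, part 2}

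Let $U$ be the unit disk and
\[
   q_j:=\ell,\qquad V_j:=\{\ell>\max\{K,2^{10j/9}\}\}.
\]
Then $s_j=\rho\,\ell^{-a_j}$ with $a_j=20(2^{j+1}-1)$. If $x\in V_j$,
then on $Q_x$ we have $|\ell-\ell(x)|<1$,
\begin{equation}\label{depth}
  a_{j+1}\le C\ell^{9/10},\qquad\text{and}\qquad
  \ln(\rho/s_{j+1})\le C\ell^{9/10}\ln\ell .
\end{equation}
So (\ref{H}) holds, and the family of all rings is locally finite.

Each new level roughly squares the relative width of the rings. To keep
the levels low, we assign to the color $\ka$ the \emph{stripes}
\[
   \Sigma^\ka:=\{\ka\sin(N\ell)>0\}
\]
and let a walk return to level $0$ whenever a long step ends in a stripe
of its own color.

\medskip
1. \emph{The walks.} We choose $x_\pm\in\Lambda_0$ such that
$x_-\in Q_{x_+}$, $\ell(x_\pm)\ge2K$, and
$\pm\sin(N\ell(x_\pm))\ge1/2$. The walk of color $\ka$ consists of
stages $m=0,1,2,\dots$ of that color. Stage $m$ starts at $Y_m$, has
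level $j_m$, uses the triple $\iota_m=(\ka,j_m,z_m)$, and ends at
$Y_{m+1}$. Here $Y_0:=x_\ka$, $j_0:=0$, and
\[
  j_{m+1}:=0\ \text{ if }Y_{m+1}\in\Sigma^\ka,\qquad
  j_{m+1}:=j_m+1\ \text{ otherwise}.
\]
Let $\ell_m:=\ell(Y_m)$. We stop the walk in stage $m$ at the first of
the following events.
\begin{itemize}
\item[(a)] $\ell_m\le K+1$.
\item[(b)] $\ell_m\le2^{10j_m/9}+1$.
\item[(c)] $Y_m$ lies in a collar of level $j_m$, or within distance
$\rho(Y_m)\ell_m^{-9}$ of the set $\{\sin(N\ell)=0\}$, of a point $z_i$,
or of a ring $A_{\iota_i}(2)$, where $i\le m-2$.
\item[(d)] The stage is not regular.
\end{itemize}
If (a) and (b) do not occur, then $Q_{Y_m}\subset V_{j_m}$. By Lemma
\ref{stage}, the positions of the stage, and the point $z_m$, are then
within distance $C\rho(Y_m)\ell_m^{-15}$ of $Y_m$. In view of (c), the
points $z_0,z_1,\dots$ are different. So every long step uses a new
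radius, and (B) applies.

A completed stage changes $\ell$ by less than $1/10$. Applying Lemma
\ref{count} to the long steps, we see that the expected number of $m$
with $\ell_m$ in a given interval of length $2$ is at most $C$. This
remains true for the stages from $i$ on, conditionally on the history up
to $Y_i$. Since $\ell_m\ge K$ for every stage which is begun,
\begin{equation}\label{sum}
   \EE\sum_m\ell_m^{-p}\le C_pK^{1-p}\qquad(p>1).
\end{equation}

\medskip
2. \emph{High levels are rare.} We claim that, if $\eta$ is small and
$N$ is large, then, conditionally on the history up to $Y_i$,
\begin{equation}\label{run}
  \PP\bigl(Y_{i+1},\dots,Y_{i+J}\text{ are reached and lie outside }
  \Sigma^\ka\bigr)\le C\,2^{-9J/8}.
\end{equation}
It is essential here that the exponent $9/8$ exceeds $1$.

Let $\vp_m$ be the angle between the long step of stage $m$ and the
outward radial direction at its starting point. These angles, continued
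by auxiliary ones after the walk is stopped, are independent and
uniform. By Taylor's formula, for large $N$ and then large $K$,
\begin{equation}\label{phase}
   |N\ell_{m+1}-N\ell_m-\pi\cos\vp_m|\le2\eta .
\end{equation}
Up to a shift by $\pi$, the condition $Y_m\notin\Sigma^\ka$ means that
$N\ell_m\in I:=[0,\pi]+2\pi\mathbb Z$. For $t\in[0,\pi]$ and uniform
$\vp$, the convexity of $\arcsin$ on $[0,1]$ gives
\[
  p(t):=\PP(t+\pi\cos\vp\in I)
  =\frac1\pi\Bigl(\arcsin\frac t\pi+\arcsin\Bigl(1-\frac t\pi\Bigr)\Bigr)
  \le\frac12 .
\]
Moreover, $\int_0^\pi p=\pi-2$, and $\pi\cos\vp$ has density at least
$\pi^{-2}$ on $(-\pi,\pi)$. Hence, for $t\in I$ and independent uniform
$\vp,\vp'$, the probability that both $t+\pi\cos\vp$ and
$t+\pi\cos\vp+\pi\cos\vp'$ lie in $I$ is at most
\[
  \frac14-\frac1{\pi^2}\int_0^\pi\Bigl(\frac12-p\Bigr)
  =\frac14-\frac{2-\pi/2}{\pi^2}<0.207 .
\]
Replacing $I$ by its $4\eta$-neighborhood increases this probability by
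at most an absolute constant times $\eta^{1/2}$. We fix $\eta$ so small
that the result is below $0.21<2^{-9/4}$. By (\ref{phase}), given that
$Y_m\notin\Sigma^\ka$, the probability that $Y_{m+1},Y_{m+2}$ are
reached and lie outside $\Sigma^\ka$ is at most $2^{-9/4}$. Iteration
gives (\ref{run}).

\medskip
3. \emph{The walks rarely fail.} Since $\rho$ is a supermartingale along
the walk, (a) has probability at most $e^{1-K}$.

Suppose that (b) occurs in stage $m$, and let $j:=j_m$, $i:=m-j$. Then
$Y_{i+1},\dots,Y_{i+j}$ lie outside $\Sigma^\ka$, and
$\ell_i\le\ell_m+j\le3\cdot2^{10j/9}$. So $j$ is at least the smallest
integer $J$ with $2^J\ge(\ell_i/3)^{9/10}$. By (\ref{run}) and
(\ref{sum}), the probability of (b) is at most
\[
   C\,\EE\sum_i\ell_i^{-81/80}\le CK^{-1/80}.
\]

The point $z_i$ or the ring $A_{\iota_i}(2)$ can cause (c) in stage
$m+1$ only if $|\ell_i-\ell_m|\le1$. By (B) and the conditional bound
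preceding (\ref{sum}), the probability of (c) is at most
\[
  C\,\EE\sum_m\ell_m^{-9}\,\#\{i\le m\colon|\ell_i-\ell_m|\le1\}
  \le C\,\EE\sum_i\ell_i^{-9}\le CK^{-8}.
\]
By Lemma \ref{stage} and (\ref{sum}), the probability of (d) is at most
$CK^{-2}$.

We consider one more event, at which we do not stop the walk.
\begin{itemize}
\item[(e)] Some position lies in a ring, of either color, whose radius
the walk has not used before.
\end{itemize}
By (\ref{depth}), at most $C\ln\ell(x)$ levels contribute to
(\ref{thin}) at a point $x$. By (A), a position in stage $m$ therefore
causes (e) with conditional probability at most $C\ell_m^{-13}$. The
stage has at most $\ell_m^5+1$ positions. So (e) has probability at most
$CK^{-7}$.

We fix $K$ so large that, for each color, the union of (a)--(e) has
probability at most $1/20$. By Fubini's theorem, we may then fix all the
radii $R_\iota$ in such a way that each of the two walks avoids (a)--(e)
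with probability at least $9/10$.

\medskip
4. \emph{The radius function.} Let $\zeta_+,\zeta_-\ge0$ be smooth on
$U$ with $\zeta_++\zeta_-=1$ and such that, on $\{\ell\ge1\}$,
\[
  \zeta_\ka=1\ \text{ where }\ka\sin(N\ell)\ge\ell^{-10},\qquad
  |\nabla\zeta_\ka|\le C\ell^{10}/\rho .
\]
We define $r$ by (\ref{glue}), using all rings and
\[
  r_0:=\zeta_+g_{+,0}+\zeta_-g_{-,0},\qquad
  \psi_{\ka,j,z}:=\zeta_{-\ka}\,\chi_{\ka,j,z}.
\]

Consider a path of the walk of color $\ka$ which avoids (a)--(e), and a
position $x$ of its stage $m$. Since (c) and (e) do not occur, $x$ lies
in no ring except possibly $A_{\iota_{m-1}}(2)$. Moreover,
$\sin(N\ell(x))$ has the sign of $\sin(N\ell_m)$ and modulus at least
$\ell(x)^{-10}$. If $j_m=0$, then $\zeta_\ka(x)=1$ and all $\psi_\iota$
vanish at $x$. If $j_m>0$, then $\zeta_{-\ka}(x)=1$ and, by (C),
$\psi_{\iota_{m-1}}(x)=1$. In both cases $r(x)=g_{\ka,j_m}(x)$. Since
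$x$ is in no collar of level $j_m$, this is the radius which the walk
uses at $x$.

So the path is also the path of the $r$-chain driven by the same angles.
It stays in the set $E^\ka$ consisting of the points of $\Sigma^\ka$
which lie in no ring of color $-\ka$ and the points of $\Sigma^{-\ka}$
which lie in some ring of color $\ka$. The sets $E^+$ and $E^-$ are
disjoint. Hence Lemma \ref{convert} applies, and
$\tilde r\le8\rho/N\le\theta\rho$.

It remains to check (\ref{grad}) for $r$, and hence for $\tilde r$. Let
$x$ be close to $\partial U$, and let $j$ be the largest level such that
$x\in Q_z$ for some $z\in V_j$. By (\ref{glue}),
\[
 |\nabla r|\le\max\Bigl\{|\nabla r_0|,\ \sup_{\ka,i}|\nabla g_{\ka,i}|\Bigr\}
 +\rho\sum_\iota|\nabla\psi_\iota| .
\]
At $x$, the maximum, each term $\rho|\nabla\psi_\iota|$, and the number
of non-zero terms are bounded by a constant times a fixed power of
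$\rho/s_{j+1}$. By (\ref{depth}),
$|\nabla r|\le\exp(C\ell^{9/10}\ln\ell)$ near $\partial U$. This implies
(\ref{grad}) and completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{domains}}

1. Let $U^c$ be polar, let $f$ be bounded, continuous and $r$-median,
and fix $p\in U^c$. Since $U^c$ is closed and has linear measure zero,
$U$ contains a compact annulus $E$ centered at $p$. Brownian motion
never leaves $U$. By recurrence, it almost surely traces a loop around
$p$ inside $E$. Such a loop is contained in no disk $B_x$, because
$p\notin B_x$. So one of the times $T_n$ falls into the time interval of
the loop, that is, the $r$-chain visits $E$. By optional stopping,
$f\ge\min_Ef$ on $U$.

Thus $Z:=\{f=\inf_Uf\}$ is non-empty and relatively closed. It has
property (i) of Lemma \ref{min}, and (ii) holds because $r>0$ on $U$.
Hence $Z=U$, and $f$ is constant.

\medskip
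2. Let $U^c$ be non-polar. We may assume that $0\in U$ and $\rho(0)=1$.
We apply Section \ref{rings} with $\eta=1/2$ and
\[
  q_j:=K^{j+1},\qquad
  V_j:=\{x\in U\colon|x|<2^{j+2},\ \rho(x)>2^{-j-2}\}.
\]
The quotients $s_j/\rho$ are constant and
$\ln(\rho/s_{j+1})\le C2^j\ln K$. So (\ref{H}) holds. Moreover,
$Q_z\subset V_{j+1}$ for $z\in V_j$.

Let $x_+\ne x_-$ be points of $\Lambda_0\cap B(0,1/10)$. The walk of
color $\ka$ starts at $Y_0:=x_\ka$. Its stage $m$ now has level $m$,
starts at $Y_m$, and uses $\iota_m=(\ka,m,z_m)$. In particular, no
radius is used twice. We stop the walk if $Y_m$ is in a collar of level
$m$ or stage $m$ is not regular. By induction,
$Q_{Y_m}\subset V_m$ and $|Y_{m+1}-Y_m|\le\rho(Y_m)/10$. By (B) and
Lemma \ref{stage}, the walk is stopped with probability at most
$C\sum_mq_m^{-3}\le CK^{-3}$.

Next we claim that
\begin{equation}\label{visits}
   \EE\,\#\{m\colon Y_m\in V_{j+1}\}\le C\,16^j .
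\end{equation}
Indeed, let $v$ be the Green potential of Lebesgue measure on
$U\cap B(0,2^{j+5})$. The Green function is bounded away from its pole,
so $v(x_\ka)\le C4^j$. The function $v$ is a supermartingale along the
walk, and the long step of a stage starting in $V_{j+1}$ lowers it in
the mean by at least $c4^{-j}$. This proves (\ref{visits}).

We say that a \emph{collision} occurs if a position of some stage $m$
lies in a ring $A_\iota(2)$ with $\iota\ne\iota_{m-1}$. Let $j$ be the
level of $\iota$. If $j\ge m$, then $R_\iota$ has not been used. By (A)
and (\ref{thin}), these collisions have total probability at most
\[
   C\sum_mq_m^5\sum_{j\ge m}q_{j+1}^{-14}\le CK^{-9}.
\]
If $j<m$, then Lemma \ref{stage} shows that $Y_m\in A_\iota(3)$. For the
unused rings of level $j$ together, this has probability at most
$Cq_{j+1}^{-14}\,\PP(Y_m\in V_{j+1})$, again by (A) and (\ref{thin}).
For $\iota=\iota_j$, where $j\le m-2$, it has probability at most
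$Cq_{j+1}^{-14}\,\PP(Y_{m-1}\in V_{j+1})$, by (B). By (\ref{visits}),
the sum over $m$ and $j$ is at most
$C\sum_j16^jq_{j+1}^{-14}\le CK^{-14}$.

We take $K$ large and fix the radii so that each walk avoids stopping
and collisions with probability at least $19/20$, and so that almost
surely each $V_k$ contains only finitely many of its points $Y_m$. The
latter is possible by (\ref{visits}). Put $V_{-1}:=\emptyset$. If the
integers $k_m\ge-1$ tend to infinity slowly enough, then each walk has
the following property with probability at least $9/10$:
\begin{equation}\label{good}
 \text{it is not stopped, has no collision, and $Y_m\notin V_{k_m}$ for
 all $m$.}
\end{equation}

For every $j$, we discard the rings of level $j$ which are contained in
$V_{k_{j+1}}$. The remaining family is locally finite. On the event
(\ref{good}) it contains every ring $A_{\iota_m}(2)$, since this ring
contains $Y_{m+1}$. We define $r$ by (\ref{glue}), using this family,
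$\psi_\iota:=\chi_\iota$, and a smooth function $0<r_0\le5\rho/N$ with
$r_0(x_\ka)=R_{\ka,0,x_\ka}$ for both colors.

By (C), on the event (\ref{good}) we have $r=g_{\ka,m}$ at all positions
of stage $m$. So the walk of color $\ka$ coincides with the $r$-chain
driven by the same angles. After its first step it stays in the set
$E^\ka$ of points which lie in a ring of color $\ka$ and in no ring of
color $-\ka$. These two sets are disjoint, and Lemma \ref{convert}
completes the proof.

\end{document}
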